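# Phase Space Crystals with Any Chern Number: Squeezed Wells and Timed Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interacting atoms in a driven one-dimensional trap can form a crystal in phase space whose vibrations are chiral although the drive respects time reversal. The known example has Chern number −1 or 2, and at weak coupling its gap is quadratic in the interaction. We prove that every integer Chern number $C$ occurs, with a constant contact interaction of either sign and a time-reversal-symmetric drive. In a static trap, $2|C|$ atoms per cell suffice. Squeezing the wells makes the gap linear in the interaction, which is impossible when all wells have the same shape. If short trap pulses are timed to selected collisions, the minimum of two atoms per cell suffices, and the gap exceeds $1/200$ of the vibration frequency for every $C$. The proofs keep all long-range couplings and pairing terms. We also derive the chiral edge branches and realize finite crystals as exact periodic orbits of the laboratory dynamics.

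## I. Introduction

The Chern number of a band gap counts the one-way channels along the edge of a two-dimensional crystal [1]. In real space it vanishes unless time-reversal symmetry (TRS) is broken [2]. Phase space offers another setting. Resonant driving creates lattices of stable points in the phase space of an oscillator [3], and contact interactions between atoms become Coulomb-like there [4].

Guo, Peano and Marquardt [5] discovered that the vibrations of the resulting crystal can be chiral even with TRS. For a honeycomb crystal they computed phases with $C=-1$ and $C=2$. At weak interaction $\gamma$, their gap scales as $\gamma^2/\omega_0$, where $\omega_0$ is the vibration frequency in a well. Later work made the single-particle Hamiltonian freely programmable [6]. To our knowledge, no other nonzero Chern number has been obtained for these vibrations.

In this work we show that all integers occur, using two mechanisms. First, wells of different elliptical shapes make the phonon hopping complex already at first order in $\gamma$. Second, the stiffness of the link between two atoms depends on the trap curvature at the instant when they collide. Since that instant is fixed by the direction of the link in phase space, brief trap pulses can strengthen chosen distant links.

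Several ingredients have precedents. The linearized equations resemble those of gyroscopic lattices [7], and site-dependent polarization generates complex hopping in dipolar lattices [8]. Our first construction combines coupled wires [9] with the directional near field of a rotating dipole [10]. The second uses interpenetrating copies of a checkerboard model [11], a known route to large Chern numbers [12]. Selecting collisions by their timing was proposed in Ref. [13], where the scattering length is modulated. Here the scattering length stays constant.

Sections II and III introduce the model and its vibrations. Section IV contains the bulk results, Sec. V treats edges, and Sec. VI treats finite crystals. Section VII gives a summary. Detailed proofs are in the appendices.

## II. Phase Space Lattice

### A. Model and rotating frame

We consider classical atoms with the dimensionless Hamiltonian

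$$\tilde H=\sum_i\Big[\frac{p_i^2}{2}+\frac{\Omega^2(t)x_i^2}{2}+\varepsilon W(x_i,t)\Big]+\varepsilon\gamma\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

Here $\varepsilon$ is small, and $W$ contains finitely many lattice kicks per period $T$:

$$W(x,t)=T\sum_r W_r\cos(k_rx-\phi_r)\sum_{n\in\mathbb Z}\delta(t-t_r-nT).$$

The static trap $\Omega=1$ gives the model of Ref. [5] at resonance.

We describe a modulated trap in amplitude–phase form [14]. Choose a smooth, positive, even, $\pi$-periodic function $u(\theta)$. Let $\dot\theta=u^2$ with $\theta(0)=0$, and set

$$\ell(t)=\frac{(\cos\theta,\sin\theta)}{u},\qquad \Omega^2=u^3(u+u''),\qquad T=\int_0^{2\pi}\frac{d\theta}{u^2}.\tag{2}$$

In polar unit vectors, $\dot\ell=-u'\hat r+u\hat\theta$. Hence $\ddot\ell=-\Omega^2\ell$ and $\ell\times\dot\ell=1$. The transformation $x=\ell\cdot Z$, $p=\dot\ell\cdot Z$ to $Z=(X,P)$ is therefore canonical, and it removes the trap exactly. The static trap is $u=1$.

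### B. Wells and symmetries

Averaging the kicks over a period gives

$$H_s(Z)=\sum_rW_r\cos[k_r\ell(t_r)\cdot Z-\phi_r].$$

The function $\Omega^2(t)$ is even. We say that the drive has TRS if $W$ is also even in $t$. Time reversal acts in phase space as the mirror $P\to-P$. The following interpolation statement is a finite version of the programmability found in Refs. [5,6].

**Lemma 1.** Take a mirror-symmetric set of sites that is either finite or periodic under a rectangular lattice, with finitely many sites per cell. Any gradients and Hessians of $H_s$ at these sites that share the symmetries of the set can be produced by finitely many kicks per period with TRS.

The proof is in Appendix A.

## III. Phase Space Crystal

### A. Phase space interaction

To first order in $\varepsilon$, the motion in the slow time $\varepsilon t$ is generated by

$$H=\sum_iH_s(Z_i)+\sum_{i<j}U(Z_i-Z_j),\qquad U(Z)=\frac\gamma T\int_0^T\delta(\ell(t)\cdot Z)\,dt.$$

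Sections III–V concern this Hamiltonian, as does Ref. [5]. Section VI removes the averaging approximation for finite crystals.

Two atoms separated by $Z$ collide at a time $t_*$ with $\ell(t_*)\perp Z$, and again half a period later. Their relative speed is $v=u|Z|$. Appendix B shows that

$$U=\frac{2\gamma}{Tv},\qquad \Phi\equiv-\nabla\nabla U=\frac{2\gamma}{Tv^3}\big[\Omega^2\,\ell\ell^T-2\dot\ell\dot\ell^T\big]_{t=t_*}.\tag{3}$$

For a static trap this is the known law $U=\gamma/(\pi|Z|)$. In general, $U$ depends only on $u$, whereas the stiffness $\Phi$ contains $u''$ through $\Omega^2$. A short pulse can thus change the stiffness greatly while hardly changing the energy or the force.

### B. Dynamics of crystal vibrations

Using Lemma 1, we cancel the force on each site $Z_L$. We also set the total on-site Hessian, including the interaction, to

$$M_L=(\omega_0+\mu_L)\,\mathrm{diag}(1/\rho_L,\rho_L).$$

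The parameter $\rho_L>0$ is the shape of the well. Vibrations $\psi e^{-i\omega t}$ obey

$$\eta\psi=\omega\Sigma\psi,\qquad \Sigma=iJ,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},$$

where $\eta_{LL}=M_L$ and $\eta_{LL'}=\Phi(Z_{L'}-Z_L)$ for $L\ne L'$.

An isolated well has polarization $e_L=(\rho_L^{1/2},-i\rho_L^{-1/2})^T/\sqrt2$. In the basis $(e_L,\bar e_L)$, the form $\Sigma$ becomes $\mathrm{diag}(1,-1)$, and

$$\eta=\omega_0+\mathcal K,\qquad \mathcal K=\begin{pmatrix}h&g\\g^\dagger&\bar h\end{pmatrix}.\tag{4}$$

The hopping is $h_{LL'}=e_L^\dagger\eta_{LL'}e_{L'}$ and the pairing is $g_{LL'}=e_L^\dagger\eta_{LL'}\bar e_{L'}$. On site, $h_{LL}=\mu_L$ and $g_{LL}=0$.

We call the crystal *stable* if $\eta$ is bounded below by a positive constant. A *gap* is a frequency interval between positive bands that contains no bulk spectrum. Its Chern number is that of the bundle of positive-frequency modes below it, which is the symplectic Chern number of Refs. [5,15]. The couplings decay as $|Z|^{-3}$ and are summable. The Bloch matrices are therefore continuous, which suffices for this definition.

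**Lemma 2.** If $\|\mathcal K\|\le\omega_0/2$, the crystal is stable. Its ordered positive frequencies $\omega_n$ and the ordered eigenvalues $\tilde\omega_n$ of $\omega_0+h$ satisfy

$$\tilde\omega_n(\mathbf k)-\|g(\mathbf k)\|^2/\omega_0\le\omega_n(\mathbf k)\le\tilde\omega_n(\mathbf k).\tag{5}$$

The same bounds hold when $g$ is multiplied by any $s\in[0,1]$.

The proof is in Appendix B. In particular, suppose that $\tilde\omega_{n+1}-\|g\|^2/\omega_0>\tilde\omega_n$ at every $\mathbf k$. Then the pairing can be switched off without a band touching, and $C$ can be computed from $h$.

## IV. Topological Band Structure

### A. Limits on cell size and gap

With one atom per cell there is only one positive band. Its Chern number vanishes in a stable crystal, because $\eta$ can be deformed linearly to the identity. Thus at least two atoms per cell are needed.

There are also limits on the gap. Assume the hypothesis of Lemma 2. A gap wider than $2\|g\|^2/\omega_0$ survives when $g$ is switched off. If all wells have the same shape, then $h_{LL'}=e^\dagger\Phi e$ is real, and the Chern numbers of $h$ vanish. Hence

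$$\text{equal shapes and }C\ne0\quad\Longrightarrow\quad\text{gap}\le2\|g\|^2/\omega_0.\tag{6}$$

For arbitrary shapes, a gap wider than $2\|g\|^2/\omega_0+2\|h-\mu\|$ also survives the removal of the hopping, so it too has $C=0$.

Fix the geometry and the shapes in a static trap, and let $\gamma$ be small. A topological gap is then at most $O(\gamma)$ in general, and at most $O(\gamma^2/\omega_0)$ for equal shapes. The second case includes the honeycomb crystal of Ref. [5], whose wells are round.

### B. Static trap

**Theorem 1.** Let $\Omega=1$ and let $C$ be any nonzero integer. There are a lattice with $2|C|$ atoms per cell and constants $c_1,c_2>0$ with the following property. For every $0<|\gamma|\le c_1\omega_0$, a kick sequence with TRS makes this lattice a stable crystal having a gap of width at least $c_2|\gamma|$ and Chern number $C$.

This holds within the model of Ref. [5], and the power of $\gamma$ is optimal by Sec. IV A.

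The crystal consists of dense columns of atoms parallel to the $P$ axis. The sign of the dispersion along a column depends on the well shape. Two columns of different shapes can therefore carry counterpropagating waves at the same frequency and momentum. These waves couple unequally to the left and to the right, which opens a gap with Chern number $\pm1$. We interleave $|C|$ such pairs and tune them to resonate at different momenta, so that their contributions add. Appendix C gives the proof.

### C. Pulsed trap

**Theorem 2.** Let $C$ be any nonzero integer, and let $\gamma\ne0$ and $\omega_0>0$ be arbitrary. There is a drive with TRS, consisting of lattice kicks and smooth trap pulses, that supports a stable crystal with two atoms per cell and on-site frequency $\omega_0$. Its two bands are separated by a gap of width at least $\omega_0/200$ with Chern number $C$.

The number of atoms per cell is minimal, and the bound on the gap depends on neither $C$ nor $\gamma$. Seven pulses per half period suffice for every $C$. They depend on $\gamma$, which is why the limits for a fixed trap do not apply.

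The pulses select seven directions in phase space. By Eq. (3), links along those directions dominate all others, even much shorter ones. We choose the directions so that the selected links form $|C|$ interpenetrating Chern lattices. Appendix D gives the proof.

## V. Boundary States and Time-Reversal Symmetry

Restrict $\eta$ to the half-plane $X>0$, and denote the result by $\eta_+$. The momentum $k$ along $P$ remains a good quantum number.

**Theorem 3.** For the crystals of Theorems 1 and 2, let $E$ be any frequency in the gap. As $k$ traverses the Brillouin zone, the net number of edge branches crossing $E$ upward is $C$, with the orientation chosen accordingly. This number is unchanged by bounded modifications of finitely many edge columns that preserve periodicity along $P$ and stability.

The proof is in Appendix E.

Time reversal maps this half-plane to itself. It also preserves $k$, because it combines the mirror $P\to-P$ with complex conjugation. Each nondegenerate edge mode is thus its own time-reversed partner. A single TRS-invariant edge can carry any number of unpaired chiral channels.

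## VI. Finite Crystals and Laboratory Dynamics

The interaction ordinarily distorts a finite crystal. Reference [5] reduces this distortion with a detuning. Lemma 1 removes it exactly.

**Theorem 4.** Let $\mathcal D$ be any finite mirror-symmetric set of sites of one of the crystals above.

1. A kick sequence with TRS makes $\mathcal D$ a strict local minimum of $H$. Its vibration matrix is exactly the restriction $\eta_{\mathcal D}$ of the bulk matrix.
2. A normalized mode with frequency $E$ in the bulk gap has norm at most $r_E(R)$ on the sites farther than $R$ from the boundary. Here $r_E(R)\to0$ as $R\to\infty$, independently of $\mathcal D$. Sufficiently large rectangles have modes arbitrarily close to any given $E$ in the gap.
3. Fix any tolerance, and replace the delta functions in Eq. (1) and in $W$ by sufficiently narrow, smooth, even bumps. For all sufficiently small $\varepsilon>0$, the unaveraged dynamics has a linearly stable $T$-periodic orbit near $\mathcal D$. Its monodromy matrix is $\exp(\varepsilon TJ\tilde\eta)$, with $\|\tilde\eta-\eta_{\mathcal D}\|$ below the tolerance.

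The proof is in Appendix E.

## VII. Summary and Outlook

TRS places no restriction on the Chern number of phase space crystal vibrations. Unequal well shapes give every integer with a gap linear in the interaction. Timed trap pulses give every integer with two atoms per cell and a uniform gap. By the correspondence noted in Ref. [5], Theorem 1 also applies to Coulomb-interacting guiding centers in a strong magnetic field and a periodic potential.

These are existence results, and the parameters are not optimized for experiment. The constant $c_2$ obtained here is very small for large $|C|$. The pulses of Theorem 2 are short and briefly invert the trap. They also narrow the range of amplitudes in which the vibrations are harmonic, so quantum fluctuations must be correspondingly small. In Theorem 4, the kicks and the allowed $\varepsilon$ depend on $\mathcal D$.

It remains open whether a static trap allows unbounded $C$ with a fixed number of atoms per cell.

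## Appendix A: Arbitrary Wells

*Proof of Lemma 1.* For a finite set, choose a rectangular period large enough to contain it. Let $Q_1,Q_2$ be the reciprocal basis. On the unit torus,

$$B_j=[2-\cos Q_1\cdot(Z-Z_j)-\cos Q_2\cdot(Z-Z_j)]^2$$

vanishes only at $Z_j$, and does so to fourth order.

Multiply $\prod_{j\ne i}B_j$ by a quadratic polynomial in the local coordinates $\sin Q_{1,2}\cdot(Z-Z_i)$. This produces any gradient and Hessian at $Z_i$, and none at the other sites. Sum over $i$ and average the result with its mirror image.

Each Fourier term $\cos(Q\cdot Z-\phi)$ is generated by a kick at a time when $\ell(t)\parallel Q$. Its mirror image is generated by the same kick at $-t$. ∎

In an infinite crystal, we sum the force on an atom over growing disks centered on that atom. The sum converges by comparison with the integral, since $\nabla U$ is odd and $\nabla\nabla U=O(|Z|^{-3})$. Finite crystals need no such convention.

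## Appendix B: Linearized Hamiltonian

*Derivation of Eq. (3).* Choose the collision time at which $v=\dot\ell(t_*)\cdot Z>0$. Each of the two collisions contributes $\gamma/(Tv)$ to $U$.

Differentiating $\ell(t_*)\cdot Z=0$ gives $\nabla t_*=-\ell/v$. Since $\ddot\ell\cdot Z=-\Omega^2\ell\cdot Z=0$ at the collision,

$$\nabla v=\dot\ell,\qquad\nabla\nabla v=\Omega^2\ell\ell^T/v.$$

Substitution into $\nabla\nabla v^{-1}=2v^{-3}\nabla v\nabla v^T-v^{-2}\nabla\nabla v$ gives Eq. (3).

*Proof of Lemma 2.* In the basis of Eq. (4), $\eta\ge\omega_0/2$, so all positive frequencies are at least $\omega_0/2$.

The Hermitian matrix $\mathcal M=\eta^{-1/2}\Sigma\eta^{-1/2}$ has eigenvalues $1/\omega$. For $E>0$, the number of frequencies in $(0,E)$ therefore equals the number of negative eigenvalues of

$$\eta-E\Sigma=\eta^{1/2}(1-E\mathcal M)\eta^{1/2}.$$

For $E\ge\omega_0/2$, the lower diagonal block of this matrix is at least $\omega_0$. Its negative eigenvalues are thus counted by the Schur complement

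$$\omega_0+h-E-g(\omega_0+E+\bar h)^{-1}g^\dagger.$$

The subtracted term lies between $0$ and $\|g(\mathbf k)\|^2/\omega_0$. Comparing the counts gives Eq. (5).

Finally, replacing $g$ by $sg$ gives a convex combination of $\mathcal K$ and $\Sigma\mathcal K\Sigma$, so the hypothesis is preserved. ∎

## Appendix C: Band Structure in the Static Trap

We use two standard facts in this appendix and the next. First, consider

$$d_0+\begin{pmatrix}d_z&z\\\bar z&-d_z\end{pmatrix}$$

in a periodic Bloch gauge. Up to a fixed sign, the Chern number of its lower band is the winding of $z$ along the boundary of the region $d_z>0$. Equivalently, it is the sum of the windings around the zeros of $z$ in that region.

Second, the even function $F(\theta)=\sum_{n\ge1}n^{-3}\cos n\theta$ satisfies $F''=\ln|2\sin(\theta/2)|$. Thus $F'$ is strictly convex on $[0,\pi]$ and vanishes at both ends. It follows that $F$ strictly decreases there. Also,

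$$F(\theta)=\zeta(3)-\tfrac12\theta^2\ln(1/|\theta|)+O(\theta^2).\tag{C1}$$

### 1. Geometry

Let $m=|C|$. Place atoms at $(j/m,na)$, with $j,n\in\mathbb Z$ and a cell of $2m$ columns. For $0\le j<m$, column $j$ has shape $\rho_A=2$. Its partner, column $j+m$, has shape $\rho_B=1$ or $\rho_B=1/4$, with the same choice for all $j$.

Assign to pair $j$ the momentum $k_j=k_*+j$. We will fix first $k_*\ge1$, then $a$, and finally $\gamma$. Write $\mathbf k=(q,k)$, with $0\le q<\pi$ and $|k|\le\pi/a$.

Within a column, $\Phi=(\gamma/\pi)\,\mathrm{diag}(1,-2)/|na|^3$. This gives the dispersion $\gamma yF(ka)/(\pi a^3)$, where $y=\rho-2/\rho$. Thus $y_A=1$, while $y_B=-1$ or $-31/4$.

Choose $\mu=-\gamma yF(k_ja)/(\pi a^3)$ on each column of pair $j$. Then

$$h=\frac{\gamma}{\pi a}\big[\mathrm{diag}(y_Af_j,y_Bf_j)+G\big],\qquad f_j(k)=\frac{F(ka)-F(k_ja)}{a^2},$$

where $G$ contains all couplings between different columns.

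For columns a distance $x$ apart,

$$a\sum_n(x^2+n^2a^2)^{-3/2}\le 2x^{-2}+a|x|^{-3}.$$

Summing over columns bounds $G$ by a constant $\Gamma$ independent of $\mathbf k$ and of $a\le1$.

Put $N=\ln(1/a)$. For bounded $k$, Eq. (C1) gives $f_j=-\frac N2(k^2-k_j^2)+O(1)$. Together with the monotonicity of $F$, this has two consequences:

- (a) If $f_j(k)$ stays bounded as $a\to0$, then $|k|\to k_j$.
- (b) For small $a$ and $i\ne j$, the difference $f_i-f_j$, which is independent of $k$, has modulus at least $N$.

### 2. Coupling between columns

As $a\to0$, the sums in $G$ converge to integrals, uniformly in $q$ and in bounded $k$. We use

$$\int e^{ikP}(x^2+P^2)^{-1/2}dP=2K_0(|kx|).$$

Columns of types $s,s'$ at signed distance $x$ then contribute $e^{iqx}I$, where

$$I=-2e_s^\dagger\begin{pmatrix}\partial_x^2&-ik\partial_x\\-ik\partial_x&-k^2\end{pmatrix}e_{s'}\,K_0(|kx|).$$

With $\sigma=\mathrm{sgn}(kx)$, the large-argument expansion of $K_0$ gives

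$$I=-k^2K_0(|kx|)\Big[\frac{(\rho_s-\sigma)(\rho_{s'}+\sigma)}{\sqrt{\rho_s\rho_{s'}}}+O(|kx|^{-1})\Big].$$

For $(s,s')=(A,B)$, call the fraction $c_\sigma$. Its values are

$$(c_+,c_-)=\begin{cases}\sqrt2\,(1,0),&\rho_B=1,\\ \sqrt2\,(5/4,-9/4),&\rho_B=1/4.\end{cases}$$

Thus $|c_+|-|c_-|$ equals $+\sqrt2$ in the first case and $-\sqrt2$ in the second.

Within one pair, unlike columns lie at odd distances and like columns at even distances. Put $I_j=k_j^2K_0(k_j)$. At $k=\pm k_j$, the limiting entries of that pair are

$$G_{AB}=-I_j\big[c_\pm e^{iq}+c_\mp e^{-iq}+O(1/k_*)\big],\qquad G_{AA},G_{BB}=I_j\,O(e^{-k_*}).\tag{C2}$$

Fix $k_*$ so that the error in the bracket is below $1/4$ and $|G_{AA}|,|G_{BB}|<I_j/20$. By (a), for small $a$ these inequalities persist wherever $|f_j|\le2\Gamma+1$. There $|G_{AB}|>I_j$.

### 3. One pair

Omit $G_{AA}$ and $G_{BB}$ for the moment. The $2\times2$ block of pair $j$ has determinant $-|y_B|f_j^2-|G_{AB}|^2$. Its norm is at most $9(f_j^2+|G_{AB}|^2)^{1/2}$. It therefore has one eigenvalue of each sign, each of modulus at least $(f_j^2+|G_{AB}|^2)^{1/2}/9$.

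Where $|f_j|\le2\Gamma+1$, switching $G_{AA}$ and $G_{BB}$ back on leaves these moduli above $I_j/20$. Elsewhere the terms $yf_j$ dominate $G$, and the moduli exceed $1$. The block thus has an inverse bounded uniformly in $a$, and its Chern number can be computed without $G_{AA}$ and $G_{BB}$.

The region $d_z>0$ is $|k|<k_j$. In a periodic gauge, $z=e^{-iq}G_{AB}$. By Eq. (C2), $z$ winds $0$ or $-1$ times on each boundary circle, according to whether $e^{iq}$ or $e^{-iq}$ has the larger coefficient. The coefficients are exchanged between the two circles. Every pair therefore has Chern number $\mathrm{sgn}(|c_+|-|c_-|)$, up to a common sign.

### 4. All pairs

Multiply the couplings between different pairs by $s\in[0,1]$. By (b), at any $k$ at most one pair has $|f_j|<N/2$. The other pairs form a block whose inverse is $O(1/N)$. Eliminating them changes the remaining $2\times2$ block by $O(1/N)$.

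For small $a$, the full matrix is consequently invertible for all $\mathbf k$ and $s$. The Chern numbers add to $\pm m$, and for either sign of $\gamma$ the choice of $\rho_B$ selects the sign.

Now fix $a$. Both $h$ and $g$ equal $\gamma$ times fixed continuous matrices, and $h$ has a gap around zero proportional to $|\gamma|$. For small $|\gamma|/\omega_0$, Lemma 2 applies, and the correction $\|g\|^2/\omega_0$ is less than a quarter of that gap. This proves Theorem 1. ∎

## Appendix D: Band Structure in the Pulsed Trap

### 1. Selecting the links

Let $m=|C|$, and measure positions in units of a length $d$. Put A atoms on $\Lambda=\frac2m\mathbb Z\times2\mathbb Z$ and B atoms on $\Lambda+(1+\xi,1)$, where $\xi$ is small and irrational. Both sublattices are mirror symmetric. Set

$$\mu_L=0,\qquad \rho_A=\sqrt2+1,\qquad\rho_B=\sqrt2-1,\qquad\nu=\omega_0/250.$$

For a link $b$ with unit normal $\hat n$, we aim for the coupling $\kappa_b\hat n\hat n^T$ listed below, and zero on all other links. Here $\sigma,\sigma'=\pm1$ and $n\in\mathbb Z\setminus\{0\}$.

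| Link $b$ | Type | $\kappa_b$ |
|---|---|---|
| $(\sigma+\xi,\sigma')$ | A to B | $15\nu$ |
| $n(0,2)$ | AA and BB | $\nu/\lvert n\rvert^3$ |
| $n(4,\pm2)$ | AA and BB | $-\nu/(2\lvert n\rvert^3)$ |

These links lie on seven lines through the origin. Apart from the reversed links, those lines contain no others, as we now check.

An AA or BB vector has a rational first coordinate and an even second coordinate. It therefore misses the four lines of irrational slope, and it meets the other three only at the listed points. An A-to-B vector has the form $(x+\xi,n')$, with $x$ rational and $n'$ odd. It misses the three rational lines. If it equals $t(\sigma+\xi,\sigma')$, then $t$ is an integer, and the irrationality of $\xi$ forces $t=1$.

Let $\theta_j$ be the normal angles of the seven lines. Take a smooth even function $\chi$, supported in $(-1,1)$, with $\chi(0)=0$ and $\chi''(0)=1$. Define

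$$w=\frac{\gamma}{\omega_0d^3},\qquad u(\theta)=1+w^3\sum_j\lambda_j\,\chi\Big(\frac{\theta-\theta_j}{w^2}\Big),\qquad\lambda_j=\frac{\pi|b|^3\kappa_b}{\omega_0},$$

and extend $u$ with period $\pi$. The number $\lambda_j$ is the same for every link on line $j$. The table is mirror symmetric, so $u$ is even. The resulting pulses in $\Omega^2$ have duration $O(w^2)$ and height $O(1/|w|)$.

Let $d\to\infty$ at fixed $\gamma$, so that $w\to0$. Then $u\to1$ and $u'\to0$ uniformly, $T\to2\pi$, and $w\Omega^2$ stays bounded. At the angle $\theta_j$ we have $w\Omega^2\to\lambda_j$. At any other fixed angle, $w\Omega^2\to0$.

By Eq. (3), every coupling converges to its target and is bounded by a constant times $|b|^{-3}$. Dominated convergence shows that the sum of the errors over all links tends to zero. Thus $\eta$ converges in operator norm to the target model.

### 2. The target model

Write $d\,\mathbf k=(\alpha,\beta)$. The Brillouin zone is $0\le\alpha<m\pi$, $0\le\beta<\pi$. We evaluate the normals at $\xi=0$, which changes the operator norm by $O(\xi)$. We also drop the gauge phase $e^{i\alpha\xi}$.

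An A-to-B link has

$$(e_A^\dagger\hat n)(\hat n^Te_B)=\frac{1+i\sigma\sigma'}2,\qquad(e_A^\dagger\hat n)(\hat n^T\bar e_B)=-\frac{i\sigma\sigma'}{\sqrt2}.$$

For links within a sublattice, $|\hat n^Te_{A,B}|^2=\frac12[\sqrt2\pm(n_X^2-n_P^2)]$. Summing over the table gives

$$\begin{aligned}z&=30\nu(\cos\alpha\cos\beta-i\sin\alpha\sin\beta),\\ d_z&=\nu\big(F_1+\tfrac35F_2\big),\qquad d_0=\sqrt2\,\nu(F_1-F_2),\end{aligned}\tag{D1}$$

where $F_1=F(2\beta)$ and $F_2=\frac12[F(2\beta+4\alpha)+F(2\beta-4\alpha)]$.

### 3. Gap estimate

Put $S=|z|/(30\nu)\le1$, so that $2S^2=1+\cos2\alpha\cos2\beta$. This implies $|\sin2\alpha|\le2S$ and $|\cos2\beta|\ge1-2S$. Using $\sin^2(2n\alpha)\le n|\sin2\alpha|$, we get

$$|F_1-F_2|\le2\sum_{n\ge1}\frac{\sin^2(2n\alpha)}{n^3}\le4\zeta(2)S\le6.6S,$$

$$|F_1|\ge|\cos2\beta|-(\zeta(3)-1)\ge0.79-2S.$$

Since $d_z=\nu[\frac85F_1-\frac35(F_1-F_2)]$, it follows that

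$$|d_z|\ge(1.264-7.16S)\nu,\qquad|d_0|\le9.34S\nu.$$

Therefore

$$\sqrt{d_z^2+|z|^2}-|d_0|\ge\tfrac35|d_z|+\tfrac45|z|-|d_0|\ge(0.75+10S)\nu.\tag{D2}$$

For the pairing, $|g_{AB}|=|g_{BA}|=30\sqrt2\,\nu|\sin\alpha\sin\beta|\le43S\nu$. Summing absolute values gives

$$|g_{AA}|,|g_{BB}|\le\zeta(3)(2\sqrt2+\tfrac25)\nu<4\nu.$$

Hence

$$\frac{\|g\|^2}{\omega_0}\le\frac{(4+43S)^2}{250}\,\nu\le(0.07+9S)\nu.\tag{D3}$$

Each of the four A-to-B links contributes a block of norm $15\sqrt2\,\nu$ to $\mathcal K$. The links within a sublattice contribute less than $8\nu$ in total. Thus $\|\mathcal K\|<93\nu<\omega_0/2$, and Lemma 2 applies. With Eqs. (D2) and (D3), it gives

$$\omega_1\le\omega_0-0.75\nu,\qquad\omega_2\ge\omega_0+0.68\nu.$$

The gap is at least $1.43\nu$, which exceeds $\omega_0/200=1.25\nu$. It stays open as the pairing is switched off.

### 4. Chern number

Modulo $\pi$ in each variable, $z$ vanishes only at $(\pi/2,0)$ and $(0,\pi/2)$. At these points $d_z$ equals $\frac85\nu F(0)>0$ and $\frac85\nu F(\pi)<0$, respectively.

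The zone contains $m$ zeros of the first kind. Near each one, $z$ is a nonvanishing factor times $\delta\alpha+i\,\delta\beta$ to leading order, so all have the same unit winding. The Chern number is therefore $\pm m$. Reversing every $\kappa_b$ replaces $h$ by $-h$ and reverses this sign, while all estimates are unchanged.

Finally, choose $\xi$ small and then $d$ large. The errors in operator norm are then smaller than the margins above, so stability, the gap bound and the Chern number persist. This proves Theorem 2. ∎

## Appendix E: Boundaries and Finite Crystals

*Proof of Theorem 3.* We use the bulk–edge theorem in the following form [1,16]. Take a periodic, finite-range, Hermitian lattice operator with a gap at zero, and restrict it to a half-plane. Its spectral flow through zero, as the edge momentum runs once around the zone, equals the Chern number of its negative bulk bands. A bosonic version is given in Ref. [17].

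The theorem extends to summable couplings. Truncating them at a large range is a small change in norm, which alters neither integer.

Apply it to $\eta-E\Sigma$. The phonons with $0<\omega<E$ span a maximal subspace on which this form is negative. Their bundle is thus isomorphic to its negative spectral bundle, and the spectral flow of $\eta_+-E\Sigma$ is $C$.

The homotopy $\eta_+^{-s/2}(\eta_+-E\Sigma)\eta_+^{-s/2}$, with $0\le s\le1$, preserves the flow. At $s=1$ its eigenvalues are $1-E/\omega$, which cross zero upward exactly when $\omega$ crosses $E$ upward. A modification of finitely many columns is compact at each $k$, so it does not change the flow. ∎

*Proof of Theorem 4.*

(1) Apply Lemma 1 with the forces and on-site Hessians generated by the atoms of $\mathcal D$ alone. The off-site blocks already agree with those of the bulk. The restriction of a positive definite matrix is positive definite.

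(2) Extend a normalized mode $\psi$ by zero. Then $f=(\eta-E\Sigma)\psi$ is supported outside $\mathcal D$, and $\|f\|\le\|\eta\|$. By Wiener's lemma, the bulk inverse $(\eta-E\Sigma)^{-1}$ has an absolutely summable kernel. Since $\psi=(\eta-E\Sigma)^{-1}f$, the tail of that kernel beyond distance $R$, multiplied by $\|\eta\|$, provides $r_E(R)$.

By Theorem 3, $\eta_+-E\Sigma$ is not invertible, so it has finitely supported approximate null vectors. These remain approximate null vectors in every sufficiently large rectangle along that edge. Because $\eta_{\mathcal D}$ is uniformly positive, such a rectangle has a frequency close to $E$.

(3) As the bumps narrow, the averaged Hamiltonian converges to $H$ in $C^2$ near $\mathcal D$. For the kicks this is immediate. For the interaction, use $x=\ell(t)\cdot Z$ as the integration variable near each collision, which is allowed because $v>0$. The nondegenerate minimum therefore persists, with an arbitrarily close Hessian.

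Fix the bumps, and call the smoothed averaged Hamiltonian $H'$. The exact period map is smooth in $(Z,\varepsilon)$ and has the form

$$Z\mapsto Z+\varepsilon TJ\nabla H'(Z)+O(\varepsilon^2).$$

Divide the fixed-point equation by $\varepsilon$. The implicit function theorem then gives an exact fixed point near the minimum.

The derivative of the map at this point is symplectic and close to the identity. Its logarithm is therefore $\varepsilon TJ\tilde\eta$, with $\tilde\eta$ symmetric and equal to the Hessian of $H'$ up to $O(\varepsilon)$. This matrix is positive definite and is conserved as a quadratic form by the monodromy, which proves linear stability. ∎

## References

1. Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).
2. F. D. M. Haldane, Phys. Rev. Lett. **61**, 2015 (1988).
3. L. Guo, M. Marthaler and G. Schön, Phys. Rev. Lett. **111**, 205303 (2013).
4. L. Guo, M. Liu and M. Marthaler, Phys. Rev. A **93**, 053616 (2016); P. Liang, M. Marthaler and L. Guo, New J. Phys. **20**, 023043 (2018).
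5. L. Guo, V. Peano and F. Marquardt, Phys. Rev. B **105**, 094301 (2022), arXiv:2105.06989.
6. L. Guo and V. Peano, *Engineering Arbitrary Hamiltonians in Phase Space*, arXiv:2302.04257.
7. L. M. Nash et al., Proc. Natl. Acad. Sci. USA **112**, 14495 (2015); P. Wang, L. Lu and K. Bertoldi, Phys. Rev. Lett. **115**, 104302 (2015); N. P. Mitchell, L. M. Nash and W. T. M. Irvine, arXiv:1807.11106.
8. N. Y. Yao et al., Phys. Rev. Lett. **109**, 266804 (2012); see also D. Peter et al., Phys. Rev. A **91**, 053617 (2015).
9. C. L. Kane, R. Mukhopadhyay and T. C. Lubensky, Phys. Rev. Lett. **88**, 036401 (2002).
10. F. J. Rodríguez-Fortuño et al., Science **340**, 328 (2013).
11. K. Sun, Z. Gu, H. Katsura and S. Das Sarma, Phys. Rev. Lett. **106**, 236803 (2011).
12. S. Yang, Z.-C. Gu, K. Sun and S. Das Sarma, Phys. Rev. B **86**, 241112 (2012).
13. K. Giergiel, A. Miroszewski and K. Sacha, Phys. Rev. Lett. **120**, 140401 (2018); D. Włodzyński and K. Sacha, arXiv:2602.15582.
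14. E. D. Courant and H. S. Snyder, Ann. Phys. **3**, 1 (1958).
15. R. Shindou, R. Matsumoto, S. Murakami and J. Ohe, Phys. Rev. B **87**, 174427 (2013).
16. J. Kellendonk, T. Richter and H. Schulz-Baldes, Rev. Math. Phys. **14**, 87 (2002); E. Prodan and H. Schulz-Baldes, *Bulk and Boundary Invariants for Complex Topological Insulators* (Springer, 2016).
17. V. Peano and H. Schulz-Baldes, J. Math. Phys. **59**, 031901 (2018).
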